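\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rt}{\rightarrow}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
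\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{A Koszul class detecting cohomological dimension and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be any Noetherian ring of characteristic $p>0$, let $I$ be an ideal and let $M$ be a finitely generated $R$-module. We prove that $\bigcup_{i\geq j}\Supp H^i_I(M)$ is closed for every $j$. In particular the highest non-vanishing local cohomology module has closed support. The proof shows that a single Koszul cohomology class decides whether $H^i_I(R)=0$ for all $i\geq j$. We construct a similar class on every Noetherian separated scheme. It follows that in characteristic $p$ cohomological dimension is upper semicontinuous on the base of a family and commutes with limits. We also show that an upper bound for the cohomological dimension of $I$ is forced by a finite infinitesimal neighbourhood of $V(I)$, and that the cohomological dimension of a variety of characteristic zero bounds that of almost all of its reductions modulo $p$.
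\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a commutative Noetherian ring and let $I$ be an ideal of $R$. If $R$ is regular of characteristic $p>0$ then $H^i_I(R)$ is an $F$-finite module in the sense of Lyubeznik \cite{Lyu}, and so its support is closed. Huneke and Lyubeznik asked whether the support is closed for every $R$. In characteristic $p$ this is true for hypersurfaces \cite{HNB,KZ} and for quotients of regular rings by a regular sequence of length two \cite{GZ}. Recently Bhatt and Ma \cite{BM} gave counterexamples in every characteristic. The modules in their examples are not the highest non-vanishing ones, so the following case of the problem remains. Set $\cd(I,M)=\sup\{i\mid H^i_I(M)\neq 0\}$.

\begin{question}\label{question}
Let $M$ be a finitely generated $R$-module and let $c=\cd(I,M)$. Is $\Supp H^c_I(M)$ closed?
\end{question}

The answer is known to be yes in three situations: when $I$ is the irrelevant ideal of a standard graded ring and $M$ is graded (Rotthaus and \c{S}ega \cite{RS}); when $I$ has cohomological dimension at most two (Huneke, Katz and Marley \cite{HKM}); and when $R$ has characteristic $p$ and $I$ is generated by $c$ elements (an argument of Lyubeznik recorded by Katzman \cite{Kat}). The last hypothesis is a serious restriction. For instance, in characteristic $p$ the ideal of maximal minors of a generic $r\times t$ matrix with $r\leq t$ has cohomological dimension $t-r+1$ by \cite[III.4.1]{PS}, while $rt-r^2+1$ equations are needed to define it up to radical \cite{BrS}. In this paper we answer Question \ref{question} affirmatively for all Noetherian rings of positive characteristic. We do not settle it in characteristic zero.

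The method has a parallel in Puthenpurakal's work \cite{Pu} on Koszul homology of $F$-finite modules. There one shows that a Koszul homology functor commutes with the Frobenius functor and with direct limits.% This is where regularity is used.
An infinite system of Frobenius iterates is then governed by its first term. That commutation needs the Frobenius to be flat, and it fails over singular rings. Our observation is that Koszul \emph{cocycles} are represented by a cokernel, and cokernels commute with Frobenius over every ring. So the first term still governs the system, provided we let the coefficient module vary.

\begin{s}\label{std}
\emph{Notation.} Let $\bx=x_1,\ldots,x_n$ generate $I$. Let $K_j$ be the $j$-th term of the Koszul chain complex on $\bx$, and set
\[
C_j=\coker(K_{j+1}\rt K_j).
\]
The projection $K_j\rt C_j$ is a Koszul $j$-cocycle with values in $C_j$. Let
\[
\theta_j\in H^j_I(C_j)
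\]
be the image of its class under $H^j(\bx;C_j)\rt H^j_I(C_j)$. For $j=n$ this is the class $[1/(x_1\cdots x_n)]\in H^n_I(R)$ used in \cite{Kat}. The letter $q$ always stands for a power of $p$.
\end{s}

Our main result is the following.

\begin{theorem}\label{main}
Let $R$ be a Noetherian ring of characteristic $p>0$. Fix $j\geq 1$ and set $\fa_j=\Ann_R\theta_j$.
\begin{enumerate}[\rm (1)]
\item There is a power $s$ of $p$ such that, for every $q$ and every $R$-module $M$, the ideal $\fa_j^{[q]}$ kills the image of $H^j(\bx^q;M)\rt H^j(\bx^{sq};M)$.
\item $\bigcup_{i\geq j}\Supp H^i_I(R)=V(\fa_j)$.
\end{enumerate}
In particular $\cd(I,R)<j$ if and only if $\theta_j=0$.
\end{theorem}

This gives the promised answer to Question \ref{question}.

\begin{corollary}\label{cor-closed}
Let $R$ be a Noetherian ring and let $I$ be an ideal. Let $M$ be a finitely generated $R$-module killed by a positive integer. Then $\bigcup_{i\geq j}\Supp H^i_I(M)$ is closed for every $j$. In particular, if $c=\cd(I,M)$ then $H^c_I(M)$ has closed support.
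\end{corollary}

The corollary does not extend to the individual module $H^{c-1}_I(M)$; see Example \ref{ex-BM}. We have three applications.

\begin{s}\textbf{Application-I:} \emph{(Schemes, families and limits.)}
For a scheme $X$ let $\cd X$ be the supremum of the $i$ such that $H^i(X,\cF)\neq0$ for some quasi-coherent $\cF$. If $X$ is Noetherian and separated and $c\geq1$, we construct in \ref{const} a coherent sheaf $\cC_{c+1}$ and a class $\Theta_c\in H^c(X,\cC_{c+1})$. They depend on a choice of affine cover. No ample line bundle is needed.
\end{s}

\begin{theorem}\label{global}
Let $X$ be a Noetherian separated scheme of characteristic $p>0$ and let $c\geq1$. Then $\cd X<c$ if and only if $\Theta_c=0$.
\end{theorem}

For $c=1$ this is in essence Serre's criterion for affineness. The statement is modelled on the Berstein--Schwarz class, whose powers detect the cohomological dimension of a group \cite{DR}. Totaro \cite{To} used Frobenius in a similar spirit, to reduce $q$-ampleness of a line bundle to finitely many conditions and so prove that it is an open property. For cohomological dimension we obtain:

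\begin{theorem}\label{family}
Let $B$ be a Noetherian ring of characteristic $p>0$ and let $X$ be a separated $B$-scheme of finite type. For each $c\geq 1$ the set
\[
\{\fp\in\Spec B\mid \cd(X\otimes_BB_\fp)\geq c\}
\]
is closed.
\end{theorem}

\begin{theorem}\label{limit}
Let $\{X_\lambda\}$ be a directed inverse system of Noetherian separated schemes of characteristic $p>0$ with affine transition maps. Assume its limit $X$ is non-empty. Then $\cd X_\lambda=\cd X$ for all sufficiently large $\lambda$.
\end{theorem}

When $X$ is affine, Theorem \ref{limit} holds in all characteristics \cite[C.6]{TT}. In general it is false in characteristic zero; see Example \ref{ex-limit}.

\begin{s}\textbf{Application-II:} \emph{(Finite determinacy.)}
If $R$ is regular local of characteristic $p$, then $\dim R-\cd(I,R)$ can be read off from $R/I$ alone \cite{Lyu-van}. For singular rings we show that an upper bound for $\cd(I,R)$ is forced by a finite thickening of $R/I$.
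\end{s}

\begin{theorem}\label{determinacy}
Let $I$ be a proper ideal of a Noetherian ring $R$. There is an integer $N\geq 2$ with the following property. Let $R'$ be a Noetherian ring of prime characteristic and let $I'$ be an ideal of $R'$. Suppose there is a ring homomorphism $\phi\colon R\rt R'/I'^N$ such that $\phi(I)$ generates $I'/I'^N$. Then
\[
\cd(I',R')\leq\cd(I,R).
\]
\end{theorem}

\begin{corollary}\label{cor-perturb}
Let $I$ be an ideal in a Noetherian ring $R$ of characteristic $p>0$ and let $f_1,\ldots,f_r\in R$. There is an $N$ such that
\[
\cd\big(I,R/(f_1+\epsilon_1,\ldots,f_r+\epsilon_r)\big)\leq\cd\big(I,R/(f_1,\ldots,f_r)\big)
\]
for all $\epsilon_1,\ldots,\epsilon_r\in I^N$.
\end{corollary}

\begin{s}\textbf{Application-III:} \emph{(Reduction modulo $p$.)}
The classes $\theta_j$ and $\Theta_c$ are defined in every characteristic. So we can compare a generic fibre with its reductions.
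\end{s}

\begin{theorem}\label{reduction}
\begin{enumerate}[\rm (1)]
\item Let $B$ be a Noetherian domain with fraction field $L$. Let $X$ be a separated $B$-scheme of finite type with $X_L\neq\emptyset$. There is a non-zero $b\in B$ such that $\cd X_{\kappa(\fp)}\leq\cd X_L$ for every prime $\fp$ with $b\notin\fp$ whose residue field $\kappa(\fp)$ has positive characteristic.
\item Let $I$ be an ideal of a Noetherian ring $R$ and let $j\geq1$. Suppose $H^i_I(R)\otimes_\ZZ\QQ=0$ for all $i\geq j$. Then for all but finitely many primes $p$ we have $H^i_I(R/pR)=0$ for all $i\geq j$.
\end{enumerate}
\end{theorem}

For smooth $\ZZ$-algebras, (2) follows from the results of \cite{BBLSZ}. Here nothing is assumed about the singularities of $R$ or $X$.

The paper is arranged as follows. Section two fixes conventions and lists the known results we use. Section three contains the general form of the Frobenius argument. From it we deduce Theorem \ref{main} and Corollary \ref{cor-closed} in section four. Sections five, six and seven treat the three applications in order. The last section has examples which mark the limits of our results.

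\section{Preliminaries}

\begin{s}\label{koszul}\textbf{Koszul complexes.}
Let $R$ be a ring and let $\bx=x_1,\ldots,x_n$ be elements of $R$. Let $K_j$ be the free module with basis $e_A$, where $A$ runs over the subsets of $\{1,\ldots,n\}$ with $j$ elements. Put $x_A=\prod_{a\in A}x_a$. For $a\in A$ put $\operatorname{sgn}(a,A)=(-1)^{\#\{b\in A\,\mid\, b<a\}}$. For $t\geq1$ the Koszul complex $K(\bx^t)$ has terms $K_j$ and differential
\[
d_t(e_A)=\sum_{a\in A}\operatorname{sgn}(a,A)\,x_a^t\,e_{A\setminus\{a\}}.
\]
For $t'\geq t$ there is a chain map
\[
\tau_{t',t}\colon K(\bx^{t'})\rt K(\bx^t),\qquad e_A\mapsto x_A^{t'-t}e_A.
\]
Set $H^j(\bx^t;M)=H^j(\Hom_R(K(\bx^t),M))$. If $R$ is Noetherian and $I=(\bx)$ then
\[
H^j_I(M)=\varinjlim_t H^j(\bx^t;M).
\]
Here a cocycle $u\colon K_j\rt M$ for $\bx^t$ corresponds to the \v{C}ech cocycle $(u(e_A)/x_A^t)_A$.
\end{s}

\begin{s}\label{base-change}\textbf{Base change.}
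Let $R\rt R'$ be a homomorphism of Noetherian rings. Then $C_j\otimes_RR'$ is the module $C_j$ attached to the image of $\bx$ in $R'$. The natural $R$-linear map $H^j_I(C_j)\rt H^j_{IR'}(C_j\otimes_RR')$ sends $\theta_j$ to the class $\theta_j$ of $R'$. Hence $\Ann_R\theta_j$ kills the latter class.
\end{s}

\begin{s}\label{frobenius}\textbf{The Frobenius functor.}
Let $R$ have characteristic $p>0$ and let $F$ be base change along the Frobenius map of $R$. The functor $F$ is additive. It takes a map of finite free modules to the map whose matrix has the $p$-th powers of the original entries. For such a map $\sigma$ and $q=p^e$ we write $\sigma^{[q]}=F^e(\sigma)$. In particular
\[
d_t^{[q]}=d_{tq}\qquad\text{and}\qquad\tau_{t',t}^{[q]}=\tau_{t'q,tq}.
\]
\end{s}

The next lemma is standard.

\begin{lemma}\label{shift}
Let $I$ be an ideal of a Noetherian ring $R$ and let $j\geq1$. The following are equivalent:
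\begin{enumerate}[\rm (a)]
\item $H^i_I(R)=0$ for all $i\geq j$.
\item $H^i_I(M)=0$ for all $i\geq j$ and all $R$-modules $M$.
\item $H^j_I(M)=0$ for all $R$-modules $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (a). The functors $H^i_I$ commute with direct sums and vanish for $i>n$. Writing $M$ as a quotient of a free module, we get (b) by descending induction on $i$. Clearly (b) implies (a) and (c). Finally, if $M\subseteq E$ with $E$ injective then $H^{i+1}_I(M)\cong H^i_I(E/M)$ for $i\geq1$. So (c) implies (b) by induction on $i$.
\end{proof}

\begin{s}\label{facts}\textbf{Three known results.}
\begin{enumerate}[\rm (i)]
\item Let $M,M'$ be finitely generated modules over a Noetherian ring with $\Supp M=\Supp M'$. Then $\cd(I,M)=\cd(I,M')$ for every ideal $I$ \cite[Theorem 2.2]{DNT}.
\item Let $\cR$ be a Noetherian non-negatively graded ring and let $W$ be a finitely generated graded $\cR$-module. For each $j$ we have $H^j_{\cR_+}(W)_m=0$ for $m\gg0$ \cite[15.1.5]{BS}.
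\item (Deligne's formula.) Let $X$ be a Noetherian scheme, let $\cI$ be a coherent ideal sheaf and put $U=X\setminus V(\cI)$. For every quasi-coherent $\cF$, restriction to $U$ gives an isomorphism
\[
\varinjlim_t\Hom_X(\cI^t,\cF)\rt\Gamma(U,\cF);
\]
see \cite[Tag 01YB]{Stacks}.
\end{enumerate}
\end{s}

\section{Systems of Frobenius iterates}
Throughout this section $R$ is a ring of characteristic $p>0$. The result below replaces, for singular rings, the formal argument of \cite[Section 3]{Pu}.

\begin{s}\label{setup}\textbf{Setup.}
Let $(P,d)$ be a chain complex of finite free $R$-modules and let $\alpha\colon F(P)\rt P$ be a chain map. Put $P^{(e)}=F^e(P)$. For $r\geq0$ let
\[
\alpha_r=\alpha\circ F(\alpha)\circ\cdots\circ F^{r-1}(\alpha)\colon P^{(r)}\rt P.
\]
The complexes $P^{(e)}$ form an inverse system, in which the map $P^{(e+r)}\rt P^{(e)}$ is $F^e(\alpha_r)$. Fix $j$. For an $R$-module $M$ define
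\[
T_e(M)=H^j(\Hom_R(P^{(e)},M)),\qquad T(M)=\varinjlim_eT_e(M).
\]
Let $\pi\colon P_j\rt C=\coker(P_{j+1}\rt P_j)$ be the projection. It is a cocycle, so it has a class $\theta\in T(C)$.
\end{s}

\begin{remark}
If $R$ is regular then $T_e(R)=F^e(T_0(R))$, so $T(R)$ is an $F$-finite module. For singular $R$ this equality fails in general. We use instead that $F^e(C)$ is always the cokernel of $P^{(e)}_{j+1}\rt P^{(e)}_j$.
\end{remark}

\begin{theorem}\label{formal}
In the setup of \ref{setup}, let $a\in R$ satisfy $a\theta=0$. There is an $r\geq0$ such that, for all $e\geq0$ and all $R$-modules $M$, the element $a^{p^e}$ kills the image of $T_e(M)\rt T_{e+r}(M)$.
\end{theorem}
\begin{proof}
Since $a\theta=0$, there is an $r$ for which $a\,\pi\alpha_r\colon P^{(r)}_j\rt C$ is a coboundary. Say $a\,\pi\alpha_r=\bar\sigma\circ F^r(d)$ with $\bar\sigma\colon P^{(r)}_{j-1}\rt C$. Lift $\bar\sigma$ to a map $\sigma\colon P^{(r)}_{j-1}\rt P_j$. Then $a\alpha_r-\sigma\circ F^r(d)$ takes values in $\ker\pi=d(P_{j+1})$. As $P^{(r)}_j$ is free, there is a map $\rho\colon P^{(r)}_j\rt P_{j+1}$ with
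\begin{equation}\label{homotopy}
a\alpha_r=\sigma\circ F^r(d)+d\circ\rho\qquad\text{on }P^{(r)}_j.
\end{equation}
This is an identity between matrices. Applying $F^e$ to it gives
\[
a^{p^e}F^e(\alpha_r)=F^e(\sigma)\circ F^{e+r}(d)+F^e(d)\circ F^e(\rho)\qquad\text{on }P^{(e+r)}_j.
\]
Let $u\colon P^{(e)}_j\rt M$ be a cocycle, so that $u\circ F^e(d)=0$. Composing with $u$ we find
\[
a^{p^e}\,u\circ F^e(\alpha_r)=\big(u\circ F^e(\sigma)\big)\circ F^{e+r}(d).
\]
The right side is a coboundary. The cocycle $u\circ F^e(\alpha_r)$ represents the image of the class of $u$ in $T_{e+r}(M)$. So this image is killed by $a^{p^e}$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor-closed}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $P=K(\bx)$ and $\alpha=\tau_{p,1}$ in \ref{setup}. By \ref{frobenius} we have $P^{(e)}=K(\bx^{p^e})$, with the transition maps of \ref{koszul}. Thus $T=H^j_I$, $C=C_j$ and $\theta=\theta_j$.

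(1) Let $a_1,\ldots,a_l$ generate $\fa_j$. Theorem \ref{formal} gives an integer $r$ for each $a_i$, and any larger integer works as well. Choose one $r$ that works for all $i$ and put $s=p^r$. Since $\fa_j^{[q]}=(a_1^q,\ldots,a_l^q)$, assertion (1) follows.

(2) Let $\fp$ be a prime ideal. First suppose $H^i_I(R)_\fp=0$ for all $i\geq j$. By Lemma \ref{shift} applied to $R_\fp$ we get $H^j_I(C_j)_\fp=0$. So $\theta_j$ is killed by an element outside $\fp$, that is, $\fp\notin V(\fa_j)$.

Conversely suppose there is an $a\in\fa_j\setminus\fp$. Let $M$ be an $R_\fp$-module and let $\xi\in H^j_I(M)$. Then $\xi$ comes from $H^j(\bx^q;M)$ for some $q$, so $a^q\xi=0$ by (1). But $a$ acts invertibly on $H^j_I(M)$, so $\xi=0$. Thus $H^j_{IR_\fp}$ vanishes on all $R_\fp$-modules. By Lemma \ref{shift} we get $H^i_I(R)_\fp=0$ for all $i\geq j$.

The last assertion of the theorem is the case $\fa_j=R$ of (2).
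\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-closed}]
We may assume $M\neq0$. Set $\overline R=R/\sqrt{\Ann M}$. It has the same support as $M$. Applying \ref{facts}(i) over each $R_\fp$ gives
\[
\bigcup_{i\geq j}\Supp H^i_I(M)=\bigcup_{i\geq j}\Supp H^i_I(\overline R).
\]
The ring $\overline R$ is reduced and killed by a positive integer. So it is a finite product of rings of prime characteristic. For $j\geq1$ the right side is therefore closed by Theorem \ref{main}(2). For $j\leq0$ it is the closed set $V(I)\cap\Supp M$, because a non-zero finitely generated module over a local ring has finite depth with respect to any proper ideal. When $j=\cd(I,M)$ the union has only one non-empty term.
\end{proof}

\section{Application-I}
In this section all schemes are separated.

\begin{construction}\label{const}
Let $X$ be a Noetherian scheme. Choose a finite affine open cover $U_1,\ldots,U_n$ and coherent ideals $\cI_1,\ldots,\cI_n$ with $V(\cI_a)=X\setminus U_a$. For $A\subseteq\{1,\ldots,n\}$ set
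\[
U_A=\bigcap_{a\in A}U_a,\qquad\cI_A=\prod_{a\in A}\cI_a.
\]
Then $V(\cI_A)=X\setminus U_A$. Define a complex of coherent sheaves by
\[
\cK_j=\bigoplus_{|A|=j}\cI_A\,e_A,\qquad d(fe_A)=\sum_{a\in A}\operatorname{sgn}(a,A)\,f\,e_{A\setminus\{a\}}.
\]
This makes sense because $\cI_A\subseteq\cI_{A\setminus\{a\}}$. Put $\cC_j=\coker(\cK_{j+1}\rt\cK_j)$.

As $X$ is separated, the cohomology of a quasi-coherent sheaf $\cF$ is computed by the \v{C}ech complex
\[
\check C^c(\cF)=\prod_{|A|=c+1}\cF(U_A),\qquad(\delta\xi)_{A'}=\sum_{a\in A'}\operatorname{sgn}(a,A')\,\xi_{A'\setminus\{a\}}|_{U_{A'}}.
\]
Let $c\geq1$ and $|A|=c+1$. On $U_A$ we have $\cI_A=\cO_X$, so $e_A$ is a section of $\cK_{c+1}$ over $U_A$. Let $\gamma_A\in\cC_{c+1}(U_A)$ be its image. For $|A'|=c+2$ the section $(\delta\gamma)_{A'}$ is the image of $d(e_{A'})$, which is zero in $\cC_{c+1}$. So $\gamma$ is a cocycle. We define
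\[
\Theta_c=[\gamma]\in H^c(X,\cC_{c+1}).
\]
\end{construction}

\begin{s}\label{pullback}\textbf{Affine pull-back.}
Let $g\colon X'\rt X$ be an affine morphism of Noetherian schemes. On $X'$ we use the affine cover $g^{-1}(U_a)$ and the ideals $\cI_a\cO_{X'}$. This gives $\cK'_j$, $\cC'_j$, $\gamma'$ and $\Theta'_c$. The natural maps $g^*\cI_A\rt\cI_A\cO_{X'}$ commute with the differentials. They induce $g^*\cC_{c+1}\rt\cC'_{c+1}$, which carries $g^*\gamma$ to $\gamma'$. Hence the composite
\[
H^c(X,\cC_{c+1})\rt H^c(X',g^*\cC_{c+1})\rt H^c(X',\cC'_{c+1})
\]
sends $\Theta_c$ to $\Theta'_c$.

In characteristic $p$ we can take for $g$ the $q$-th power Frobenius of $X$. The cover is unchanged and the ideals become $\cI_a^{[q]}$. We denote the resulting objects by $\cK^{(q)}_j$, $\cC^{(q)}_j$, $\gamma^{(q)}$ and $\Theta^{(q)}_c$. Thus $\Theta_c=0$ implies $\Theta^{(q)}_c=0$ for all $q$.
\end{s}

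The following lemma says that the classes $\Theta^{(q)}_c$ are universal.

\begin{lemma}\label{universal}
Let $X$ be a Noetherian scheme of characteristic $p>0$. Let $\cF$ be quasi-coherent and let $\xi\in\check C^c(\cF)$ be a cocycle. Then for some $q$ there is a map $u\colon\cC^{(q)}_{c+1}\rt\cF$ with $u(\gamma^{(q)})=\xi$.
\end{lemma}
\begin{proof}
The ideals $\cI_A^{[q]}=\prod_{a\in A}\cI_a^{[q]}$ are cofinal with the powers of $\cI_A$. By the surjectivity in \ref{facts}(iii), for $q\gg0$ there are maps $u_A\colon\cI_A^{[q]}\rt\cF$, one for each $A$ with $|A|=c+1$, such that $u_A|_{U_A}$ sends $1$ to $\xi_A$. Together they give a map $\widetilde u\colon\cK^{(q)}_{c+1}\rt\cF$.

Let $|A'|=c+2$. The component of $\widetilde u\circ d$ indexed by $A'$ is a map $\cI_{A'}^{[q]}\rt\cF$. Over $U_{A'}$ it sends $1$ to $(\delta\xi)_{A'}=0$. By the injectivity in \ref{facts}(iii), it vanishes on $\cI_{A'}^{[q']}$ for $q'\gg q$. There are only finitely many $A'$. So after enlarging $q$ and restricting the maps $u_A$, we have $\widetilde u\circ d=0$. Then $\widetilde u$ factors through a map $u$ on $\cC^{(q)}_{c+1}$, and $u(\gamma^{(q)}_A)=\xi_A$ for all $A$.
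\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
If $\cd X<c$ then $\Theta_c$ lies in a zero group. Conversely suppose $\Theta_c=0$. By \ref{pullback} every $\Theta^{(q)}_c$ is zero. By Lemma \ref{universal} it follows that $H^c(X,\cF)=0$ for every quasi-coherent $\cF$.

It remains to treat higher degrees. Let $\iota_a\colon U_a\rt X$ be the inclusions, which are affine morphisms. The sheaf $\cF$ embeds in the quasi-coherent sheaf $\cG=\bigoplus_a\iota_{a*}\iota_a^*\cF$, and $\cG$ has no higher cohomology. So $H^{i+1}(X,\cF)\cong H^i(X,\cG/\cF)$ for $i\geq1$. By induction on $i$ we get $H^i(X,\cF)=0$ for all $i\geq c$.
\end{proof}

The next lemma is stated for an arbitrary base ring, as we use it again in section seven.

\begin{lemma}\label{base}
Let $B$ be a Noetherian ring, let $X$ be a $B$-scheme of finite type and let $c\geq1$. Set $\fb=\Ann_B\Theta_c$.
\begin{enumerate}[\rm (1)]
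\item If $\fp$ is a prime ideal containing $\fb$ then $\cd(X\otimes_BB_\fp)\geq c$.
\item If $B'$ is a Noetherian $B$-algebra of prime characteristic and $\fb B'=B'$ then $\cd(X\otimes_BB')<c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $\Theta_c/1$ of $H^c(X,\cC_{c+1})_\fp$ is non-zero. By flat base change this module is the $c$-th cohomology of a coherent sheaf on $X\otimes_BB_\fp$.

(2) The scheme $X'=X\otimes_BB'$ is Noetherian and affine over $X$. The map of \ref{pullback} is $B$-linear, so $\fb$ kills $\Theta'_c$. As $\Theta'_c$ lies in a $B'$-module and $\fb B'=B'$, we get $\Theta'_c=0$. Now apply Theorem \ref{global} to $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Apply Lemma \ref{base}, with $B'=B_\fp$ in part (2). It shows that the set in question is $V(\fb)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
If $Y'\rt Y$ is an affine morphism then $\cd Y'\leq\cd Y$. So $\cd X\leq\cd X_\lambda$ for all $\lambda$, and $\cd X$ is finite. Put $c=\cd X+1\geq1$.

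Fix an index $0$ and carry out Construction \ref{const} on $X_0$. For $\lambda\geq0$ let $g_\lambda\colon X_\lambda\rt X_0$ and $g\colon X\rt X_0$ be the projections. Computing with the preimages of the affine cover of $X_0$, we have
\[
\varinjlim_\lambda H^c(X_\lambda,g_\lambda^*\cC_{c+1})=H^c(X,g^*\cC_{c+1})=0.
\]
So $g_\lambda^*\Theta_c=0$ for all large $\lambda$. By \ref{pullback} the class $\Theta_c$ of $X_\lambda$ is then zero. Theorem \ref{global} gives $\cd X_\lambda<c$.
\end{proof}

\section{Application-II}
The proof of Theorem \ref{formal} rests on the matrix identity \eqref{homotopy}. The point of this section is that a sufficiently good approximate solution of it is enough.

\begin{lemma}\label{approx}
Let $R$ be a Noetherian ring of characteristic $p>0$, let $J=(y_1,\ldots,y_n)$ and let $j,s\geq1$. Write $d_t$ and $\tau_{t',t}$ for the maps of \ref{koszul} attached to $\by$. Suppose there are $R$-linear maps $\sigma\colon K_{j-1}\rt K_j$ and $\rho\colon K_j\rt K_{j+1}$ such that all entries of the matrix
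\[
\varepsilon=\tau_{s,1}-\sigma d_s-d_1\rho\colon K_j\rt K_j
\]
lie in $J^{js+1}$. Then $\cd(J,R)<j$.
\end{lemma}
\begin{proof}
Put $N=js+1$. Local cohomology commutes with direct limits. So by Lemma \ref{shift} it suffices to show that $H^j_J(M)=0$ for each finitely generated $R$-module $M$.

Consider the Rees ring $\cR=\bigoplus_{m\geq0}J^mT^m$ and the finitely generated graded $\cR$-module $W=\bigoplus_{m\geq0}J^mM\,T^m$. The ideal $\cR_+$ is generated by $y_1T,\ldots,y_nT$.

Let $\xi\in H^j_J(M)$. It is represented by a cocycle for $\by^q$ for every large $q$. By \ref{facts}(ii) we may choose $q$ so that in addition
\begin{equation}\label{serre}
H^j_{\cR_+}(W)_q=0.
\end{equation}
Let $u\colon K_j\rt M$ be a cocycle for $\by^q$ representing $\xi$. By \ref{frobenius} we have
\[
\varepsilon^{[q]}=\tau_{sq,q}-\sigma^{[q]}d_{sq}-d_q\rho^{[q]},
\]
and the entries of $\varepsilon^{[q]}$ lie in $J^{Nq}$. Set $v=u\varepsilon^{[q]}$. Since $ud_q=0$, we get
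\[
v=u\tau_{sq,q}-(u\sigma^{[q]})d_{sq}.
\]
Thus $v$ is a cocycle for $\by^{sq}$ which represents $\xi$, and $v$ takes values in $J^{Nq}M$.

It follows that $e_A\mapsto v(e_A)T^{Nq}$ is a Koszul cocycle for $(y_1T)^{sq},\ldots,(y_nT)^{sq}$ with values in $W$. Its class $\widetilde\xi\in H^j_{\cR_+}(W)$ is given by the \v{C}ech cocycle
\[
\left(\frac{v(e_A)T^{Nq}}{(y_AT^j)^{sq}}\right)_A,
\]
which has degree $Nq-jsq=q$. So $\widetilde\xi=0$ by \eqref{serre}.

Setting $T=1$ gives a ring map $\cR\rt R$ which takes $y_aT$ to $y_a$, and an $\cR$-linear map $W\rt M$. The induced map $H^j_{\cR_+}(W)\rt H^j_J(M)$ sends $\widetilde\xi$ to $\xi$. Therefore $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{determinacy}]
Let $I=(\bx)$ and put $j=\cd(I,R)+1\geq1$. By Lemma \ref{shift} we have $\theta_j=0$. So for some $s\geq1$ the composite of $\tau_{s,1}$ with $K_j\rt C_j$ is a coboundary for $\bx^s$. We lift this relation from $C_j$ to $K_j$ exactly as in the derivation of \eqref{homotopy}; that step does not use the characteristic. We obtain $R$-linear maps $\sigma,\rho$ with
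\begin{equation}\label{exact}
\tau_{s,1}=\sigma d_s+d_1\rho\qquad\text{on }K_j.
\end{equation}
We claim that $N=js+1$ has the required property.

Let $R'$, $I'$ and $\phi$ be as in the theorem. The modules $H^i_{I'}(R')$ are supported on $V(I')$, and the hypothesis passes to localizations of $R'$. So we may assume that $R'$ is local and $I'$ is proper. Choose $y_a\in I'$ lifting $\phi(x_a)$. Then $I'=(\by)+I'^N$. As $N\geq2$, Nakayama's lemma gives $I'=(\by)$.

Apply $\phi$ to the entries of $\sigma$ and $\rho$, and lift the results to $R'$. By \eqref{exact} the lifted matrices satisfy the same identity for $\by$ modulo $I'^N$. Lemma \ref{approx} gives $\cd(I',R')<j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-perturb}]
Put $S=R/(f_1,\ldots,f_r)$ and $S'=R/(f_1+\epsilon_1,\ldots,f_r+\epsilon_r)$. If all $\epsilon_i$ lie in $I^N$ then $S/I^NS=S'/I^NS'$. If $IS=S$, take $N=1$; then $IS'=S'$ and all the local cohomology modules vanish. Otherwise take the integer $N$ given by Theorem \ref{determinacy} for $(S,IS)$, and apply that theorem to the map $S\rt S/I^NS=S'/I^NS'$.
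\end{proof}

\section{Application-III}

\begin{proof}[Proof of Theorem \ref{reduction}]
(1) Put $c=\cd X_L+1\geq1$ and let $\fb$ be as in Lemma \ref{base}. Part (1) of that lemma, applied to the zero ideal, shows that $\fb\neq0$. Choose a non-zero $b\in\fb$. If $b\notin\fp$ and $\kappa(\fp)$ has positive characteristic, then part (2) with $B'=\kappa(\fp)$ gives $\cd X_{\kappa(\fp)}<c$.

(2) By Lemma \ref{shift} applied to $R\otimes_\ZZ\QQ$ we have $H^j_I(C_j)\otimes_\ZZ\QQ=0$. So $m\theta_j=0$ for some positive integer $m$. Let $p$ be a prime which does not divide $m$. We may assume $R/pR\neq0$. By \ref{base-change} the class $\theta_j$ of $R/pR$ is killed by the unit $m$, so it is zero. Theorem \ref{main} gives $H^i_I(R/pR)=0$ for all $i\geq j$.
\end{proof}

\begin{remark}
Let $R$ be any Noetherian ring and let $c=\cd(I,R)\geq1$. The functor $H^c_I$ is right exact and commutes with direct sums, so $H^c_I(R/pR)=H^c_I(R)/pH^c_I(R)$. Hence if $H^c_I(R)$ is a torsion abelian group, it is $p$-divisible for all but finitely many $p$. Below the top degree this is false: Bhatt and Ma \cite{BM} construct a module $H^2_J(R)$ isomorphic to $\bigoplus_{r\geq1}\ZZ/r\ZZ$.
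\end{remark}

\section{Examples}

\begin{example}\label{ex-BM}
Corollary \ref{cor-closed} does not extend to the module just below the top. Over a field of odd characteristic, \cite[Section 2]{BM} gives a normal domain $T$ and an ideal $J$ such that $\Supp H^2_J(T)$ is not closed. There
\[
H^i_J(T)=\bigoplus_{m\in\ZZ}H^{i-1}(U,\mathcal H^{\otimes m})\qquad\text{for }i\geq2,
\]
where $\mathcal H$ is a line bundle on $U=W/G$, the group $G$ has order two, and $W$ is affine over an abelian surface over an affine curve. So $H^i_J(T)=0$ for $i\geq4$. By Corollary \ref{cor-closed} we cannot have $\cd(J,T)=2$. Thus $\cd(J,T)=3$.
\end{example}

\begin{example}\label{ex-roberts}
Theorem \ref{main} is false in characteristic zero. Let $k$ be a field of characteristic zero and let
\[
S=k[x,y,z,u,v,w]/(x^2y^2z^2-ux^3-vy^3-wz^3),\qquad I=(x,y,z).
\]
The defining equation shows that $\theta_3=[1/(xyz)]=[x^2y^2z^2/(xyz)^3]$ is zero. But $H^3_I(S)\neq0$ by a theorem of Roberts \cite{Ro}.
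\end{example}

\begin{example}\label{ex-limit}
Theorem \ref{limit} is false in characteristic zero. We combine Example \ref{ex-roberts} with Hochster's observation that tensor products of solid algebras are solid \cite{Ho}.

Let $A=k[x,y,z]$, $\widehat A=k[[x,y,z]]$ and $I=(x,y,z)$. For an $A$-algebra $D$ we have $H^3_I(D)=H^3_I(A)\otimes_AD$. By Matlis duality this is non-zero if and only if there is a non-zero $A$-linear map $D\rt\widehat A$. Since $\widehat A$ is a domain, this property is stable under tensor products over $A$.

Let $S_a$ be the base change of $S$ along the finite free map $A\rt A$ which raises $x,y,z$ to their $a$-th powers. Then $H^3_I(S_a)\neq0$ by faithful flatness, and $[1/(xyz)^a]=0$ in $H^3_I(S_a)$. Set
\[
R_m=S_1\otimes_A\cdots\otimes_AS_m,\qquad X_m=\Spec R_m\setminus V(I).
\]
Then $H^3_I(R_m)\neq0$, so $\cd X_m=2$ for all $m$. Over $R_\infty=\varinjlim R_m$ all the classes $[1/(xyz)^a]$ vanish. So the third \v{C}ech cohomology on $x,y,z$ of every $R_\infty$-module is zero. Hence $\cd(\varprojlim X_m)\leq1$.
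\end{example}

\begin{example}
The inequality in Theorem \ref{reduction}(1) can be strict for all $p$. Let $X$ be the $\ZZ$-scheme of $2\times3$ matrices of rank two. Then $\cd X_{\mathbb F_p}=1$ for every $p$ by \cite[III.4.1]{PS}, while $\cd X_\QQ=2$ by \cite{BrS}.
\end{example}

By Examples \ref{ex-roberts} and \ref{ex-limit}, our method does not carry over to rings containing $\QQ$. These examples do not contradict Corollary \ref{cor-closed} or Theorem \ref{family} in that setting, and we leave the following open.

\begin{question}
Does Question \ref{question} have an affirmative answer for finitely generated algebras over a field of characteristic zero?
\end{question}

\end{document}
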